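# Large-time asymptotics and the failure of soliton resolution for the Geng–Xue two-component peakon equation

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the large-time behaviour of solutions of the Geng–Xue equation whose two momenta are nonnegative, exponentially localized, and otherwise essentially arbitrary functions. The answer is an explicit formula with exponentially small relative error. It involves the spectral data of both Lax pairs and certain iterated integrals over the right tail of the initial data. When the tails are exponential, the solution resolves into an infinite train of peakons and smooth waves, and a hexagonal tiling decides which pairs of eigenvalues produce peakons. For Baire-generic smooth, positive, rapidly decaying data, in contrast, soliton resolution fails: the solution alternates forever between incompatible wave patterns. The proofs rest on estimates for sums of Cauchy biorthogonal type which are uniform in the number of peakons.

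## 1 Introduction

In this paper we find out what happens as $t\to\infty$ to solutions of the integrable system of Geng and Xue [5],
$$
m_t+(m_xu+3mu_x)v=0,\qquad n_t+(n_xv+3nv_x)u=0, \tag{1.1}
$$
where $m=u-u_{xx}$ and $n=v-v_{xx}$ are nonnegative. The system has two Lax pairs. The spatial half of the first is
$$
\partial_x\psi_1=zn\psi_2+\psi_3,\qquad \partial_x\psi_2=zm\psi_3,\qquad \partial_x\psi_3=\psi_1, \tag{1.2}
$$
and the second comes from exchanging $m$ and $n$. With $\lambda=-z^2$ they give two spectra, $\{\lambda_j\}$ and $\{\mu_k\}$.

Some background will explain what one might expect. For the Camassa–Holm equation, McKean [11] used Fredholm determinants to argue that smooth solutions break up into a train of *peakons*, waves of the shape $e^{-|x|}$. Eckhardt and Teschl [4] proved this by inverse spectral theory. There is one peakon for each eigenvalue, and the eigenvalue determines its speed. Related results for infinitely many peakons were obtained by Chang, Eckhardt and Kostenko [3].

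For (1.1), local well-posedness is due to Himonas and Mantzavinos [6], and global well-posedness for momenta of fixed sign is proved by Liu and Yin [8]. Lundmark and Szmigielski [9] solved the inverse spectral problem for finitely many *interlacing* peakons, which belong alternately to $u$ and to $v$. In [10] they showed that these peakons acquire the speeds $\frac12(\lambda_j^{-1}+\mu_k^{-1})$ for $(j,k)=(1,1),(2,1),(2,2),(3,2),\dots$. The amplitudes grow or decay exponentially, while $uv$ stays bounded. Shuaib and Lundmark [13] treated all finite non-overlapping configurations, and observed that the Lax pairs then seem to supply too few constants of motion. As far as we know, nothing has been proved about the large-time behaviour of other decaying solutions.

When $m$ and $n$ are overlapping functions, there is no ordering of peakons to tell us how the two spectra should be paired. It turns out that the pairing is decided by the far right tail of the data. Our results are the following.

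- **Theorem 4.1** gives $u$ and $v$, with exponentially small relative error, throughout any region $x\ge\delta t$. It also shows that $uv$ is small in the remaining region. It applies to all nonnegative data in $L^1(\cosh x\,dx)$ whose supports interlace infinitely often, in particular whenever $m$ and $n$ overlap.
- **Theorem 5.1** proves resolution into travelling waves for data with exponential tails. The pair $(\lambda_j,\mu_k)$ produces a wave of speed $\frac12(\lambda_j^{-1}+\mu_k^{-1})$, in general a peakon, when a certain ray meets a certain hexagon. There can also be smooth kinks, whose speeds depend on the decay rates of the data (Example 5.2).
- **Theorem 5.3** shows that resolution fails for a residual set of smooth, positive data decaying faster than every exponential. For these data $uv(ct,t)$ has no limit, for every $c$ in an interval.

The last two phenomena resemble the way in which tails govern fronts for Fisher's equation [15]. Here they occur in an integrable equation with purely discrete spectrum.

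We do not solve an inverse problem for general data. Instead we approximate by interlacing peakons, for which [9] provides positive sums of the kind found in the theory of Cauchy biorthogonal polynomials [2], and estimate these sums uniformly in the number of peakons. The link between the sums and the tails uses Plücker coordinates, as in Segal and Wilson [12], and coloured tableaux, as in Lam and Pylyavskyy [7]. The main symbols are listed in Appendix B.

## 2 Forward spectral problem

### 2.1 Initial data and solutions

**Definition 2.1.** A pair $(m_0,n_0)$ of nonnegative functions in $L^1(\mathbf R,\cosh x\,dx)$ is *admissible* if, for every $r$, there are disjoint intervals $I_1<\dots<I_{2r}$ such that $m_0$ has positive integral over each odd-numbered interval and $n_0$ over each even-numbered one.

This holds if $m_0n_0$ is not zero almost everywhere, and also if both supports are unbounded above.

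We describe solutions by their characteristics $x(\xi,t)$, with $x(\xi,0)=\xi$, and call $\xi$ the *label*. Let $m\,dx$ and $n\,dx$ be the images of $\rho m_0\,d\xi$ and $\tilde\rho n_0\,d\xi$ under $\xi\mapsto x(\xi,t)$. Along the characteristic, $u=u^++u^-$ and $u_x=u^+-u^-$, where
$$
u^\pm=\frac12\int_{\pm(\eta-\xi)>0}e^{\mp(x(\eta,t)-x(\xi,t))}\rho(\eta,t)\,m_0(\eta)\,d\eta,
$$
and similarly for $v$. Equation (1.1) becomes
$$
\dot x=uv,\qquad \dot\rho=(uv_x-2u_xv)\rho,\qquad \dot{\tilde\rho}=(u_xv-2uv_x)\tilde\rho, \tag{2.1}
$$
with $\rho=\tilde\rho=1$ at $t=0$.

This is an ODE for $(x-\xi,\log\rho,\log\tilde\rho)$ in the space of bounded continuous functions. Its right-hand side is Lipschitz on bounded sets, with constants depending on the data only through the total masses. By *the solution* we mean the solution of (2.1). Classical solutions of (1.1) satisfy (2.1), so this is the usual solution when the data are smooth.

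### 2.2 Spectral data

Introduce the three measures
$$
d\ell=4e^{-2x}dx,\qquad dg=\tfrac12e^xm\,dx,\qquad dh=\tfrac12e^xn\,dx,
$$
and write $\ell(x)=2e^{-2x}$ for the $\ell$-measure of $(x,\infty)$. In the variables $f_1=e^{-x}\psi_3$, $f_2=\psi_2/(2z)$ and $f_3=e^x(\psi_1-\psi_3)/(4z^2)$, equation (1.2) reads
$$
df_1=-\lambda f_3\,d\ell,\qquad df_2=f_1\,dg,\qquad df_3=f_2\,dh. \tag{2.2}
$$
The *basic solution* equals $(1,0,0)$ at $-\infty$. We denote its value at $+\infty$ by $(A(\lambda),B(\lambda),C(\lambda))$. Exchanging $g$ and $h$ gives the twin problem and $(\tilde A,\tilde B,\tilde C)$.

By iteration, $A=\sum_iA_i(-\lambda)^i$, where $A_i$ is the $(g\times h\times\ell)^i$-measure of $\{\eta_1<\dots<\eta_{3i}\}$. The coefficients of $B$ have one more factor $g$. Since
$$
\ell(\eta')\,dg(\eta)\,dh(\eta')=\tfrac12e^{\eta-\eta'}m(\eta)n(\eta')\,d\eta\,d\eta',
$$
we obtain
$$
A_i\le\frac{(\frac12\|m\|_1\|n\|_1)^i}{i!^2},\qquad
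H:=\frac12\iint e^{-|y-y'|}m(y)n(y')\,dy\,dy'=A_1+\tilde A_1. \tag{2.3}
$$
The *spectral data* are the zeros $\lambda_1<\lambda_2<\cdots$ of $A$ and $\mu_1<\mu_2<\cdots$ of $\tilde A$, together with the residues $a_i$ of $-B/A$ and $b_i$ of $-\tilde B/\tilde A$, all computed at $t=0$. Their properties are established in Proposition 3.2.

### 2.3 Tail integrals

Colour the box in row $r$ and column $s$ of a Young diagram by the measure $\ell$, $g$ or $h$, according as $s-r\equiv0,1,2\pmod 3$.

**Definition 2.2.** For a partition $\nu$, let $\sigma_\nu(\xi)$ be the measure, with respect to the product of the colours of the boxes, of the set of fillings of $\nu$ by real numbers greater than $\xi$ which increase strictly along rows and columns.

We order $\mathbf Z^2$ componentwise and put
$$
\mathcal C=\{(j,k):2j\ge k,\ 2k\ge j\},\qquad Q(j,k)=j^2-jk+k^2 .
$$
For $P=(j,k)$, let $(e_1,e_2,e_3)=(j,k-j,-k)$. Define the partition $\nu=\nu(P)$ by
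$$
\{\nu_r+4-r:r\ge1\}=\{3a+i: i=1,2,3,\ a\in\mathbf Z,\ a\le e_i\}, \tag{2.4}
$$
and write $\sigma_P=\sigma_{jk}=\sigma_{\nu(P)}$. The points $(0,0)$, $(1,1)$, $(2,1)$, $(1,2)$, $(2,2)$ give the partitions $\emptyset$, $(1)$, $(4,2)$, $(2,2,1,1)$, $(4,2,1,1)$. Thus $\sigma_{00}=1$ and $\sigma_{11}=\ell(\xi)$. For admissible data, every $\sigma_P$ is continuous and is positive somewhere.

**Lemma 2.3.** *Let $P\le P'$ be distinct points of $\mathcal C$.*

*(a) The diagram $\nu(P')$ strictly contains $\nu(P)$. The latter has $Q(P)$, $Q(P)-j$ and $Q(P)-k$ boxes of colour $\ell$, $g$ and $h$, respectively.*

*(b) If $P\le(N,N)$ and $P'\ge(6N,6N)$, then $\sigma_{P'}\le C\sigma_{NN}\sigma_P$. Here $C$ depends only on $P'$ and on a bound for the three measures of $(\xi,\infty)$.*

*(c) $\sigma_{22}\le H^2\sigma_{11}^2$.*

*Proof.* One can go from $P$ to $P'$ inside $\mathcal C$ by steps $(1,0)$, $(0,1)$ and $(1,1)$. These steps move one element of (2.4) upwards: from $3e_2+2$ to $3e_1+4$, from $3e_3+3$ to $3e_2+5$, and from $3e_3+3$ to $3e_1+4$, respectively. Such a move adds a border strip, and counting its colours proves (a) by induction.

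The diagram $\nu(P')$ in (b) contains a $6N\times6N$ square, while $\nu(N,N)$ fits in a $3N\times3N$ square. So $\nu(P')$ contains $\nu(P)$ and a disjoint diagonal translate of $\nu(N,N)$. Discarding all inequalities other than those inside these two pieces proves (b).

For (c), the two diagonal boxes contribute at most $\ell(\xi)$ each. By (2.3), the rest of the first row and the rest of the first column contribute at most $H$ each. ∎

## 3 The discrete case

### 3.1 Interlacing peakons

Let $K\ge2$. Suppose that $m$ and $n$ are positive discrete measures carried by the odd-numbered and even-numbered points, respectively, among $x_1<\dots<x_{2K}$. The definitions of Sections 2.2 and 2.3, and Lemma 2.3, apply to such measures.

We need the following facts from [9, Theorems 3.8, 3.10, 3.15 and Appendix B]; our $C$ is half of the polynomial so denoted there. The polynomials $A$ and $\tilde A$ have degrees $K$ and $K-1$, their zeros are positive and simple, and
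$$
-\frac BA=\sum_i\frac{a_i}{\lambda-\lambda_i},\qquad
-\frac{\tilde B}{\tilde A}=-b_\infty+\sum_j\frac{b_j}{\lambda-\mu_j},\qquad
-\frac CA=\sum_i\frac{a_i}{\lambda-\lambda_i}\Big(b_\infty+\sum_j\frac{b_j}{\lambda_i+\mu_j}\Big), \tag{3.1}
$$
with $a_i,b_j,b_\infty>0$. Setting $\lambda=0$ gives
$$
\sum a_i/\lambda_i=g(\mathbf R),\qquad b_\infty+\sum b_j/\mu_j=h(\mathbf R). \tag{3.2}
$$
The residues $a_k^*$ of the adjoint problem are positive and satisfy
$$
a_ka_k^*=\frac{\lambda_k\prod_j(1+\lambda_k/\mu_j)}{2\prod_{i\ne k}(1-\lambda_k/\lambda_i)^2},\qquad
\sum_k\frac{a_k^*}{\lambda_k}\le\frac12\int e^{-x}\,n(dx). \tag{3.3}
$$
The inequality comes from evaluating the adjoint Weyl function at $0$. The corresponding relations hold for $b_k$ and $b_k^*$.

By [10], the peakon solution is global and the sites keep their order. The eigenvalues and $b_\infty$ are constant, while the residues at time $t$ are $a_ie^{t/\lambda_i}$ and $b_je^{t/\mu_j}$.

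### 3.2 Tau functions

For finite index sets $I$ and $J$, write $\lambda_I=\prod_{i\in I}\lambda_i$, and likewise $a_I$, $\mu_J$, $b_J$. Put
$$
\Psi_{IJ}=\frac{\prod_{i<i'\text{ in }I}(\lambda_i-\lambda_{i'})^2\prod_{j<j'\text{ in }J}(\mu_j-\mu_{j'})^2}{\prod_{i\in I,\,j\in J}(\lambda_i+\mu_j)},\qquad
\Sigma_{IJ}=\sum_{i\in I}\frac1{\lambda_i}+\sum_{j\in J}\frac1{\mu_j}.
$$
For $P=(j,k)$, define the weight
$$
\pi_P(I,J;t)=\Psi_{IJ}\,\lambda_I^{2j-k}a_I\,\mu_J^{2k-j}b_J\,e^{t\Sigma_{IJ}}. \tag{3.4}
$$
Let $\xi$ be the initial position of the $d$th $m$-site from the right, where $2\le d<K$. For $(0,0)\le P\le(d,d)$, set
$$
T_P(t)=\mathcal Z^{-1}\sum_{|I|=d-j,\ |J|=d-k}\pi_P(I,J;t), \tag{3.5}
$$
where the constant $\mathcal Z$ makes $T_{00}(0)=1$. In the notation of [9], the sum is $\mathcal J^{2j-k,\,2k-j}_{d-j,\,d-k}$.

**Proposition 3.1.** *Let $x=x(\xi,t)$.*

*(a) For $P\in\mathcal C$, the ratio $T_P(t)/T_{00}(t)$ equals $\sigma_P(x)$, computed from the measures at time $t$. In particular, $T_P(0)=\sigma_P(\xi)$.*

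*(b) $e^{2x}=2T_{00}/T_{11}$, $\ e^xu(x,t)=T_{01}/T_{11}$, and $e^xv(x,t)=T_{10}/T_{11}$.*

*(c) $\partial_t\log T_{11}\le H_x$, where $H_x$ is the integral $H$ in (2.3), at time $t$, restricted to $y,y'>x$.*

The first formula in (b) is contained in [9, Corollary 4.5]. The proposition is proved in Appendix A.

### 3.3 Passage to the limit

Given admissible data, divide $[-\sqrt K,\sqrt K]$ into $K$ equal cells. In each cell place an $m$-site followed by an $n$-site. Give them the masses of $m_0$ and $n_0$ in that cell, increased by $e^{-K}$. We call this the $K$th *approximation*. Its measures, multiplied by $\cosh x$, converge weakly to those of the data.

**Proposition 3.2.** *Let the data be admissible.*

*(a) The solution of (2.1) is global, and $\xi\mapsto x(\xi,t)$ is an increasing homeomorphism. We have $0<uv\le H/2$, $|u_x|\le u$ and $|v_x|\le v$. The functions $u$ and $v$ depend continuously on the data in $L^1$, locally uniformly in $(x,t)$.*

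*(b) If $m$-sites $\xi^K$ of the approximations tend to $\xi$, then their positions at time $t$, the values of $u$ and $v$ there, and the numbers $\sigma_P(\xi^K)$ converge to the corresponding quantities at $\xi$.*

*(c) Both spectra are infinite, positive and simple, the residues are positive, and $H=\sum\lambda_i^{-1}+\sum\mu_i^{-1}$. Each $\lambda_i,\mu_i,a_i,b_i$ is the limit of its discrete counterpart, and $\lambda_i,\mu_i\ge ci^2$ uniformly in $K$.*

*Proof.* At their sites, peakon solutions satisfy (2.1), if an atom at $\eta=\xi$ is shared equally between $u^+$ and $u^-$ (or $v^+$ and $v^-$). They conserve $H$, which is the sum of the reciprocal eigenvalues. The triangle inequality gives $2uv\le H$, and clearly $|u_x|\le u$ and $|v_x|\le v$. So the unknowns $(x-\xi,\log\rho,\log\tilde\rho)$ grow at most linearly, uniformly in $K$.

On a compact interval of existence, insert the continuous solution for $(m_0,n_0)$ into the discrete system. The error tends to zero uniformly, because the measures converge weakly and their limits have no atoms. Gronwall's inequality now gives uniform convergence at the sites. The sites become dense, so the bounds pass to the limit and the solution is global. The characteristics are the flow of the Lipschitz field $uv$. Continuous dependence is another application of Gronwall's inequality. The tail integrals converge because the boundary of the set of fillings is null. This proves (a) and (b).

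By (2.3), the functions $A,B,\tilde A,\tilde B$ of the approximations converge locally uniformly, and $A(-r)\le e^{C\sqrt r}$. Since $A(-\lambda_i)\ge2^i$, we get $\lambda_i\ge ci^2$. Hence the limit is $A=\prod(1-\lambda/\lambda_i)$, and $A_1=\sum\lambda_i^{-1}$. Admissibility makes every $A_i$ positive, so there are infinitely many zeros.

For fixed $k$, (3.2) and (3.3) bound $a_k$ and $a_k^*$ from above. The identity in (3.3) then keeps $\lambda_k$ away from the other eigenvalues, and $a_k$ away from zero. The twin problem is treated in the same way. ∎

## 4 The general asymptotic formula

### 4.1 Statement

Let $[p]=\{1,\dots,p\}$ and
$$
F(p,q)=\sum_{i\le p}\frac1{\lambda_i}+\sum_{i\le q}\frac1{\mu_i},
$$
with $F=-\infty$ if $p<0$ or $q<0$. For $\varepsilon=(\varepsilon_1,\varepsilon_2)\in\{0,1\}^2$ and $P=(j,k)\ge\varepsilon$, the spectral data determine the positive constant
$$
E_\varepsilon(P)=\pi_\varepsilon\big([j-\varepsilon_1],[k-\varepsilon_2];0\big).
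$$
Given $N$, define the four finite sums
$$
\Theta_\varepsilon(\xi,t)=\sum_{P\in\mathcal C,\ \varepsilon\le P\le(N,N)}E_\varepsilon(P)\,\sigma_P(\xi)\,e^{tF(P-\varepsilon)}, \tag{4.1}
$$
where the $\sigma_P$ are computed from the initial data.

**Theorem 4.1.** *Let the data be admissible and let $\delta>0$. For every sufficiently large $N$ there is $c>0$ such that, as $t\to\infty$,*
$$
e^{2x}=\frac{2\Theta_{00}}{\Theta_{11}},\qquad e^xu(x,t)=\frac{\Theta_{01}}{\Theta_{11}},\qquad e^xv(x,t)=\frac{\Theta_{10}}{\Theta_{11}} \tag{4.2}
$$
*up to factors $1+O(e^{-ct})$, uniformly over all labels $\xi$ with $x=x(\xi,t)\ge\delta t$. Moreover, with $C$ independent of $\delta$,*
$$
\limsup_{t\to\infty}\ \sup_{x\le\delta t}u(x,t)v(x,t)\le C\sqrt\delta. \tag{4.3}
$$

For the rest of this section we work with the $K$th approximation and an $m$-site $\xi^K\to\xi$, and we omit the superscript. We take $K$, and hence $d$, large; how large may depend on $\xi$ and $t$. Constants may depend on the data, on $\delta$ and on $N$, but **not on $K$, $\xi$ or $t$**. By Proposition 3.2, the resulting estimates survive the limit $K\to\infty$.

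### 4.2 Estimates for the tau functions

Suppose that $I=I_0\sqcup I_1$ and $J=J_0\sqcup J_1$, where the elements of $I_0$ precede those of $I_1$, and likewise for $J$. With $P=\varepsilon+(|I_0|,|J_0|)$, definition (3.4) gives, for any $\varepsilon\in\mathbf Z^2$,
$$
\pi_\varepsilon(I,J;t)=\pi_\varepsilon(I_0,J_0;t)\,\pi_P(I_1,J_1;t)\,\chi, \tag{4.4}
$$
where
$$
\chi=\frac{\prod_{I_0\times I_1}(1-\lambda_i/\lambda_l)^2\prod_{J_0\times J_1}(1-\mu_i/\mu_l)^2}{\prod_{I_0\times J_1}(1+\lambda_i/\mu_l)\prod_{J_0\times I_1}(1+\mu_i/\lambda_l)}\le1
$$
and each product runs over pairs $(i,l)$.

For $P\ge(0,0)$, let $P^+$ be the least point of $\mathcal C$ with $P^+\ge P$, and put
$$
\sigma_P^\uparrow=\sigma_{(P+(1,0))^+}+\sigma_{(P+(0,1))^+}.
$$
For $R\ge1$, let $Z_P(R)$ be the part of $T_P(0)$ coming from those $(I,J)$ whose eigenvalues all exceed $R$.

**Lemma 4.2.** *With constants depending on $P$,*
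$$
T_P(0)\le C\sigma_{P^+},\qquad\text{and}\qquad 0\le\sigma_P-Z_P(R)\le CR^C\sigma_P^\uparrow\quad\text{if }P\in\mathcal C .
$$

*Proof.* Apply (4.4) with $I_0=\{\min I\}$ and $J_0=\emptyset$. It shows that the terms of $T_P(0)$ containing some $\lambda_i\le R$ add up to at most
$$
T_{P+(1,0)}(0)\sum_{\lambda_i\le R}a_i\lambda_i^{2j-k}.
$$
If $2j<k$, the last sum is bounded even for $R=\infty$, by (3.2). Thus $T_P(0)\le CT_{P+(1,0)}(0)$. The case $2k<j$ is symmetric. Iterating until we reach $\mathcal C$, and using Proposition 3.1(a), proves the first claim.

For $P\in\mathcal C$, the sum is at most $CR^{2j-k+1}$. Adding the corresponding bound for $J$ proves the second claim. ∎

**Lemma 4.3.** *For every $N\ge1$ there is a label $\xi_N$ with $\sigma_{NN}(\xi_N)>0$ such that*
$$
T_\varepsilon(t)\ge c\,\sigma_P(\xi)\,e^{tF(P-\varepsilon)} \tag{4.5}
$$
*whenever $\xi\ge\xi_N$, $t\ge0$, $(0,0)\le\varepsilon\le(2,2)$, $P\in\mathcal C$ and $\varepsilon\le P\le(N,N)$.*

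*Proof.* Fix $\xi_0$ with $\sigma_{NN}(\xi_0)>0$, and consider $\xi\ge\xi_0$. We may assume that $\sigma_P(\xi)>0$.

Take a constant $R$ exceeding twice each of the first $j$ eigenvalues $\lambda_i$ and the first $k$ eigenvalues $\mu_i$. Use (4.4) with $I_0=[j-\varepsilon_1]$, $J_0=[k-\varepsilon_2]$, and $(I_1,J_1)$ counted in $Z_P(R)$. Since $\Sigma_{I_1J_1}\le H$, we have $\chi\ge c$. Therefore
$$
T_\varepsilon(t)\ge cZ_P(R)\,e^{tF(P-\varepsilon)}.
$$
If $Z_P(R)\ge\sigma_P/2$, we are done. Otherwise Lemma 4.2 gives $\sigma_P\le C\sigma_{P'}$ for some $P'\in\mathcal C$ with $P\le P'\le P+(1,1)$ and $P'\ne P$. As $F$ is increasing, it then suffices to prove (4.5) for $P'$, and we repeat the argument.

If the process does not stop, then after boundedly many steps it reaches a point $P'\ge(6N,6N)$. Lemma 2.3(b) then gives $\sigma_P\le C\sigma_{NN}(\xi)\sigma_P$, with $C$ independent of $\xi\ge\xi_0$. For the limiting data, $\sigma_{NN}$ decreases continuously to zero. So we can choose $\xi_N\ge\xi_0$ with $0<\sigma_{NN}(\xi_N)<1/(2C)$. For $\xi\ge\xi_N$ the process must then stop. ∎

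### 4.3 Proof of Theorem 4.1

*Step 1: the terms with large index.* Take $N\ge6$ so large that $H-F(N',N')<\delta/2$, where $N'=\lfloor N/2\rfloor-2$. We use Lemma 4.3 with $N+1$ in place of $N$.

At the label $\xi_{N+1}$ it gives $T_{11}(t)\ge ce^{tF(N,N)}$, whereas $T_{00}(t)\le e^{tH}$. Hence $x(\xi_{N+1},t)\le\delta t/4+C$. For large $t$, every label with $x\ge\delta t$ therefore lies to the right of $\xi_{N+1}$. Fix such a label.

Proposition 3.1(a) and Lemma 2.3(c), applied at time $t$, give $T_{22}(t)\le Ce^{-2\delta t}T_{11}(t)$. Let $P\in\mathcal C$ satisfy $P\le(N+1,N+1)$ and $\max(j,k)\ge N$. Then $\min(j,k)\ge N/2$, and (4.5) with $\varepsilon=(2,2)$ yields
$$
e^{tH}\sigma_P\le Ce^{\delta t/2}T_{22}(t)\le Ce^{-\delta t}T_{11}(t). \tag{4.6}
$$

*Step 2: splitting the sum.* Fix $\varepsilon\in\{0,1\}^2$. Let $R=e^{\eta t}$, with a small $\eta>0$ to be chosen.

For each term of $T_\varepsilon(t)$, let $I_0$ consist of the $i\in I$ with $\lambda_i\le R$, or of the first $N$ such indices if there are more. Define $J_0$ in the same way. Put $(p,q)=(|I_0|,|J_0|)$ and $P=\varepsilon+(p,q)$. By (3.2), the sum of $\pi_\varepsilon(I_0,J_0;0)$ over all possible $(I_0,J_0)$ is at most $CR^C$.

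The terms with $p=N$ or $q=N$ contribute at most $CR^Ce^{tH}\sigma_{P^+}$, by (4.4) and Lemma 4.2. By (4.6), this is at most $CR^Ce^{-\delta t}T_{11}(t)$.

In the other terms, all eigenvalues in $(I_1,J_1)$ exceed $R$. Since $\lambda_i,\mu_i\ge ci^2$, we have $\Sigma_{I_1J_1}\le CR^{-1/2}$, and so
$$
e^{t\Sigma_{I_1J_1}}=1+O(tR^{-1/2}).
$$
Let $\gamma>0$ be a lower bound for $\lambda_i^{-1}-\lambda_{i+1}^{-1}$ and $\mu_i^{-1}-\mu_{i+1}^{-1}$, for $i\le N+1$. There are three cases.

1. If $(I_0,J_0)\ne([p],[q])$, then $\Sigma_{I_0J_0}\le F(p,q)-\gamma$. These terms contribute at most $CR^Ce^{t(F(p,q)-\gamma)}\sigma_{P^+}$. By (4.5), this is at most $CR^Ce^{-\gamma t}T_\varepsilon(t)$.

2. If $(I_0,J_0)=([p],[q])$ and $P\notin\mathcal C$, the contribution is at most $Ce^{tF(p,q)}\sigma_{P^+}$. Since $F(P^+-\varepsilon)\ge F(p,q)+\gamma$, (4.5) bounds this by $Ce^{-\gamma t}T_\varepsilon(t)$.

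3. If $(I_0,J_0)=([p],[q])$ and $P\in\mathcal C$, then $\chi=1+O(R^{-1/2})$, and the contribution is
$$
E_\varepsilon(P)\,Z_P(R)\,e^{tF(P-\varepsilon)}\big(1+O(tR^{-1/2})\big).
$$
By Lemma 4.2 and (4.5), replacing $Z_P(R)$ by $\sigma_P$ causes an error of at most $CR^Ce^{tF(p,q)}\sigma_P^\uparrow\le CR^Ce^{-\gamma t}T_\varepsilon(t)$.

Case 3 accounts for all terms of $\Theta_\varepsilon$, except possibly some with $\max(j,k)=N$. Those are covered by (4.6). Choosing $\eta$ small enough, we obtain
$$
T_\varepsilon=\Theta_\varepsilon+O(e^{-ct})(T_\varepsilon+T_{11}).
$$
For $\varepsilon=(1,1)$ this gives $T_{11}\le2\Theta_{11}$ for large $t$. By (4.5), $\Theta_{11}\le CT_\varepsilon$ for all four $\varepsilon$. Hence
$$
T_\varepsilon=\Theta_\varepsilon\big(1+O(e^{-ct})\big), \tag{4.7}
$$
and (4.2) follows from Proposition 3.1(b).

*Step 3: the slow region.* Choose the label with $x(\xi,t)=2\delta t$. The speed is bounded, so (4.7) holds for this label at both times $t$ and $t-1$.

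At time $t$ we have $\Theta_{00}\le Ce^{4\delta t}\Theta_{11}$. The term of $\Theta_{00}$ with index $P$ is comparable to $e^{t(1/\lambda_j+1/\mu_k)}$ times the corresponding term of $\Theta_{11}$. So the terms of $\Theta_{11}$ with $\lambda_j^{-1}+\mu_k^{-1}\ge5\delta$ add up to $O(e^{-\delta t})\Theta_{11}$.

Every other term has exponent $F(j-1,k-1)\ge H-C_0\sqrt\delta$. This follows from $\lambda_i,\mu_i\ge ci^2$, and $C_0$ does not depend on $\delta$. Since $\log T_{11}$ is convex in $t$, Proposition 3.1(c) gives
$$
H_x\ge\log T_{11}(t)-\log T_{11}(t-1)\ge H-C_0\sqrt\delta-o(1).
$$
Finally, let $y\le\delta t$. Write $2u(y)v(y)$ as a double integral against $m$ and $n$, and separate the pairs of points lying to the right of $x$. This gives
$$
2u(y)v(y)\le(H-H_x)+e^{-2(x-y)}H,
$$
which proves (4.3). ∎

## 5 Resolution into travelling waves

### 5.1 Exponential tails

Suppose that $e^{\gamma_1x}m_0(x)$ and $e^{\gamma_2x}n_0(x)$ have finite positive limits as $x\to+\infty$, where $\gamma_1,\gamma_2>1$. Put
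$$
\kappa=(\kappa_1,\kappa_2)=\frac{(\gamma_1-1,\ \gamma_2-1)}{\gamma_1+\gamma_2}.
$$
The translates
$$
\mathcal H_{jk}=(2j-k,\,2k-j)+\{(X,Y):|X|\le1,\ |Y|\le1,\ |X+Y|\le1\}
$$
of a hexagon tile the plane. We say that $(j,k)\ge(1,1)$ is *selected* if the ray
$$
\kappa+\theta\,(\lambda_j^{-1},\mu_k^{-1}),\qquad\theta>0, \tag{5.1}
$$
meets the interior of $\mathcal H_{jk}$. For instance, $(1,1)$ is always selected.

**Theorem 5.1.** *For admissible data with exponential tails there are speeds $c_1>c_2>\cdots\to0$, real numbers $\psi_l$, and positive continuous profiles $U_l,V_l$ with the following properties.*

*(a) Locally uniformly in $x$, as $t\to\infty$,*
$$
e^{-\psi_lt}u(c_lt+x,t)\to U_l(x),\qquad e^{\psi_lt}v(c_lt+x,t)\to V_l(x).
$$

*(b) Let $w_l=U_lV_l$, $\bar c_l=\frac12(c_l+c_{l+1})$ and $\bar c_0=\infty$. Then*
$$
\sup_{\bar c_lt\le x<\bar c_{l-1}t}\big|uv(x,t)-w_l(x-c_lt)\big|\to0.
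$$
*We have $w_1(+\infty)=0$. Each plateau level $w_l(-\infty)=w_{l+1}(+\infty)$ is either $0$ or one of the numbers $1/(2\lambda_j)$, $1/(2\mu_k)$.*

*(c) Each selected pair $(j,k)$ gives a wave with*
$$
c_l=\frac12\Big(\frac1{\lambda_j}+\frac1{\mu_k}\Big),\qquad\psi_l=\frac12\Big(\frac1{\lambda_j}-\frac1{\mu_k}\Big).
$$
*Unless the ray passes through a vertex of $\mathcal H_{jk}$, this wave is a peakon: $U_l-U_l''$ and $V_l-V_l''$ are multiples, not both zero, of the Dirac mass at*
$$
x_{jk}=\tfrac12\log\big(2E_{00}(j,k)/E_{11}(j,k)\big).
$$
*The profiles which do not come from selected pairs are real-analytic.*

*(d) For every $j$, either $1/(2\lambda_j)$ is a plateau level or some $(j,k)$ is selected. The same holds for the $\mu_k$.*

All the speeds and profiles are given explicitly by (5.6) below.

*Proof. Step 1: a maximization problem.* Let $\omega(P)=Q(P)-\kappa_1j-\kappa_2k$. Translate all entries of a filling by $\xi$ and use Lemma 2.3(a). This gives
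$$
\sigma_P(\xi)\sim C_P\,e^{-(\gamma_1+\gamma_2)\omega(P)\xi}\quad(\xi\to\infty),\qquad C_P>0,
$$
and also shows that $\omega$ is strictly increasing on $\mathcal C$. With $s=(\gamma_1+\gamma_2)\xi/t$, the terms of $\Theta_\varepsilon$ thus have size $e^{tG_\varepsilon(P)}$, where
$$
G_\varepsilon(P)=F(P-\varepsilon)-s\,\omega(P). \tag{5.2}
$$
Let $\varphi_\varepsilon(s)$ be the maximum of $G_\varepsilon$ over $P\ge\varepsilon$, and let $M_\varepsilon(s)$ be the set of maximizers.

If $2j<k$, the step $(1,0)$ increases $G_\varepsilon$, and symmetrically if $2k<j$. So $M_\varepsilon(s)\subset\mathcal C$. For $s\ge s_0>0$ the maximizers lie in a fixed finite set, which we include in (4.1) by taking $N$ large.

We use the lattice argument of Topkis [14]. Since $F$ is a sum of functions of one variable,
$$
G_\varepsilon(P)+G_\varepsilon(P')\le G_\varepsilon(P\wedge P')+G_\varepsilon(P\vee P'),
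$$
with strict inequality for incomparable points. Hence $M_\varepsilon(s)$ is a chain, and its elements have distinct values of $\omega$. The *break points* $s$, at which some $M_\varepsilon(s)$ has several elements, can therefore accumulate only at $0$. Between them we write $M_\varepsilon(s)=\{P_\varepsilon\}$.

The same inequality shows that adding an increasing function to $G_\varepsilon$ moves the maximizers upwards. Now $G_{11}-G_{00}=-\lambda_j^{-1}-\mu_k^{-1}$ and
$$
G_{00}(P)-G_{11}(P+(1,1))=s(j+k+1-\kappa_1-\kappa_2)
$$
are both strictly increasing. It follows that
$$
P\le P'\le P+(1,1)\qquad\text{for all }P\in M_{00}(s),\ P'\in M_{11}(s). \tag{5.3}
$$
Between break points we find in the same way that $P_{01}$ and $P_{10}$ lie between $P_{00}$ and $P_{11}$.

The function $c(s)=\frac12(\varphi_{00}(s)-\varphi_{11}(s))$ is positive, and by (5.3) it is nondecreasing. It tends to $0$ as $s\to0$, since both $\varphi_{00}$ and $\varphi_{11}$ tend to $H$. Fix $s_0$, take $\delta<c(s_0)$, and apply (4.2) at the label with $x=\delta t$. For large $t$ this label must have $s<s_0$, since otherwise $x/t\ge c(s_0)-o(1)$. Thus (4.2) holds for all labels with $s\ge s_0$.

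*Step 2: the hexagons.* Let $(\theta_1,\theta_2)$ be slopes such that
$$
F(P-\varepsilon+(p,q))\le F(P-\varepsilon)+p\theta_1+q\theta_2\qquad\text{for all }(p,q),
$$
and put $(X,Y)=\kappa+(\theta_1,\theta_2)/s-(2j-k,2k-j)$. Expanding $Q$ gives
$$
G_\varepsilon(P+(p,q))-G_\varepsilon(P)\le s\,\big(pX+qY-Q(p,q)\big). \tag{5.4}
$$
On the hexagon centred at the origin,
$$
pX+qY\le\max(|p|,|q|,|p-q|)\le Q(p,q).
$$
For $(p,q)\neq(0,0)$, the right-hand side of (5.4) is therefore negative in the interior. At a boundary point other than a vertex, it vanishes for exactly one such $(p,q)$.

By concavity of $F$, the slopes $(\lambda_j^{-1},\mu_k^{-1})$ work for all four $\varepsilon$. So all four sets $M_\varepsilon(s)$ equal $\{(j,k)\}$ when the point (5.1) with $\theta=1/s$ lies in the interior of $\mathcal H_{jk}$.

Conversely, suppose that $M_{00}(s)=M_{11}(s)=\{P\}$. Compare $P$ with $P-(1,0)$, $P-(0,1)$, $P-(1,1)$ in $G_{00}$, and with the three opposite neighbours in $G_{11}$. This gives exactly the six inequalities defining the interior of $\mathcal H_{jk}$.

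*Step 3: between break points.* By (4.2), $uv\sim\Theta_{01}\Theta_{10}/(2\Theta_{00}\Theta_{11})$. According to (5.3), there are three kinds of intervals.

*Peaks:* $P_{00}=P_{11}=(j,k)$. By Step 2, there is exactly one such interval for each selected pair, and there are no others. The tail integrals cancel in (4.2), so all these labels satisfy
$$
x=\tfrac12(\lambda_j^{-1}+\mu_k^{-1})t+x_{jk}+o(1).
$$
Here $u$ and $v$ have the growth rates stated in (c), and (3.4) gives $uv\to\frac12(\lambda_j^{-1}+\mu_k^{-1})$.

*Plateaus:* $P_{00}=(j,k-1)$ and $P_{11}=(j,k)$. For fixed $j$, the differences $G_{10}-G_{00}$ and $G_{01}-G_{11}$ are constant. Hence $P_{10}=P_{00}$ and $P_{01}=P_{11}$, and by (3.4),
$$
uv\to\frac{E_{01}(j,k)\,E_{10}(j,k-1)}{2E_{00}(j,k-1)\,E_{11}(j,k)}=\frac1{2\lambda_j}. \tag{5.5}
$$
Symmetrically, $uv\to1/(2\mu_k)$ if $P_{00}=(j-1,k)$ and $P_{11}=(j,k)$.

*Gaps:* $P_{11}=P_{00}+(1,1)$. Concavity of $F$ gives
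$$
G_{01}(P)+G_{10}(P')\le G_{00}(P\wedge P')+G_{11}(P\vee P').
$$
Equality requires $P=(j,k)$ and $P'=(j',k')$ to be comparable, with $j\le j'$ and $k\ge k'$. They then share a coordinate, and so do $P\wedge P'$ and $P\vee P'$. Since $P_{00}$ and $P_{11}$ share none, we conclude that $\varphi_{01}+\varphi_{10}<\varphi_{00}+\varphi_{11}$. So $uv\to0$ exponentially. The unbounded interval, where $P_{00}=(0,0)$, is a gap.

On plateaus and gaps, $c(s)$ is strictly increasing.

*Step 4: the profiles.* Let $s_*$ be a break point, and put $s=s_*+z/t$. Uniformly for $s$ in any closed subinterval of $(0,\infty)$ containing $s_*$ and no other break point,
$$
\Theta_\varepsilon\sim e^{t\varphi_\varepsilon(s_*)}\vartheta_\varepsilon(z),\qquad
\vartheta_\varepsilon(z)=\sum_{P\in M_\varepsilon(s_*)}C_PE_\varepsilon(P)e^{-\omega(P)z}.
$$
Therefore
$$
x=c(s_*)t+\zeta(z)+o(1),\qquad
u\sim\frac{e^{\psi t}\,\vartheta_{01}}{\sqrt{2\vartheta_{00}\vartheta_{11}}},\qquad
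v\sim\frac{e^{\tilde\psi t}\,\vartheta_{10}}{\sqrt{2\vartheta_{00}\vartheta_{11}}}, \tag{5.6}
$$
where $\zeta=\frac12\log(2\vartheta_{00}/\vartheta_{11})$, and, at $s_*$,
$$
\psi=\varphi_{01}-\tfrac12(\varphi_{00}+\varphi_{11}),\qquad\tilde\psi=\varphi_{10}-\tfrac12(\varphi_{00}+\varphi_{11}).
$$
The derivative $2\zeta'$ is a weighted mean of $\omega$ over $M_{11}(s_*)$ minus a weighted mean over $M_{00}(s_*)$. By (5.3) it is positive, unless both sets are the same single point. Step 2 excludes that at a break point. At either end, $\zeta$ is unbounded unless the adjacent interval is a peak. By (5.3), two peak intervals cannot be adjacent.

We have $\psi+\tilde\psi\le0$, because $uv$ is bounded. If $\psi+\tilde\psi<0$, both adjacent intervals are gaps and $uv\to0$ uniformly near $s_*$. We discard these break points. The remaining ones define the waves.

At a break point not adjacent to a peak, $\zeta$ is an analytic diffeomorphism of $\mathbf R$, and (5.6) defines an analytic profile. The two endpoints of a peak interval have the same $c$ and $\psi$. They define the two halves $x>x_{jk}$ and $x<x_{jk}$ of one continuous profile.

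Since $|u_x|\le u$ and $|v_x|\le v$, the error $o(1)$ in $x$ causes only a relative error $o(1)$ in $u$ and $v$. This proves (a). The uniformity in (5.6), together with Step 3, proves (b).

Suppose that the ray of a selected pair avoids the vertices. By Step 2, at each endpoint of the peak interval all four $\vartheta_\varepsilon$ are combinations of the same two exponentials. So $e^xU_l$ and $e^xV_l$ are affine functions of $e^{2x}$ on each side of $x_{jk}$. If neither had a corner, the bounded function $w_l$ would be constant. But $w_l(x_{jk})=\frac12(\lambda_j^{-1}+\mu_k^{-1})$, while $w_l(+\infty)$ is $0$, $1/(2\lambda_j)$ or $1/(2\mu_k)$. This proves (c).

For (d), let $s_*$ be the largest $s$ at which some element of $M_{00}(s)$ has first coordinate at least $j$. It exists because $\varphi_{00}\to H$ as $s\to0$. The set $M_{00}(s_*)$ also has an element with first coordinate less than $j$. By (5.3), all of $M_{11}(s_*)$ has first coordinate $j$. Just below $s_*$, the point $P_{00}$ is the largest element of $M_{00}(s_*)$, so both $P_{00}$ and $P_{11}$ have first coordinate $j$. That interval is a peak or a plateau of level $1/(2\lambda_j)$. The argument for $\mu_k$ is the same. In particular there are infinitely many waves, and their speeds tend to $0$. ∎

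**Example 5.2.** Suppose that
$$
\lambda_1<\frac{1-\kappa_2}{2-\kappa_1}\,\mu_1<\lambda_2,
$$
and take $1/s=(1-\kappa_2)\mu_1$. We apply (5.4) twice.

- For $\varepsilon=(0,0)$ and $P=(1,1)$, we can choose slopes with $\kappa+(\theta_1,\theta_2)/s$ slightly below $(2,1)$ in both coordinates. This gives $M_{00}(s)=\{(1,1)\}$.
- For $\varepsilon=(1,1)$ and $P=(2,1)$, we can choose that point slightly to the right of $(2,1)$. This gives $M_{11}(s)=\{(2,1),(2,2)\}$.

So the solution contains a smooth kink, across which $uv$ rises from $0$ to $1/(2\mu_1)$. Its speed is
$$
c(s)=\frac{\gamma_1+\gamma_2+1}{(\gamma_1+1)\,\mu_1}.
$$
Such data exist for all $\gamma_1,\gamma_2>1$. By [9, Theorem 4.8], any $0<\lambda_1<\lambda_2$ and $\mu_1>0$ are the eigenvalues of a $2+2$ peakon configuration. Smoothing it and adding small tails changes these numbers as little as we like.

### 5.2 Generic data

Let $\mathcal X$ be the set of pairs of nonnegative smooth functions all of whose derivatives decay faster than every exponential. The seminorms $\sup e^{r|x|}|\partial_x^i\,\cdot\,|$ make it a complete metrizable space. For admissible data, let $\mathcal I$ be the nonempty interval
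$$
\frac12\max\Big(\frac1{\lambda_2}+\frac1{\mu_1},\ \frac1{\lambda_1}+\frac1{\mu_2}\Big)<c<c_1:=\frac12\Big(\frac1{\lambda_1}+\frac1{\mu_1}\Big).
$$

**Theorem 5.3.** *There is a residual subset of $\mathcal X$, consisting of strictly positive data with $\lambda_1\ne\mu_1$, for which the following holds. Along one sequence of times $t\to\infty$,*
$$
uv(ct,t)\to\frac1{2\mu_1},\qquad\frac{\log u(ct,t)}t\to c-\frac1{\mu_1}, \tag{5.7}
$$
*and along another,*
$$
uv(ct,t)\to\frac1{2\lambda_1},\qquad\frac{\log u(ct,t)}t\to\frac1{\lambda_1}-c, \tag{5.8}
$$
*locally uniformly for $c\in\mathcal I$. In particular, neither quantity has a limit for any $c\in\mathcal I$, and the solution does not resolve into waves with fixed speeds as in Theorem 5.1.*

*Proof.* We first construct a dense set of data satisfying (5.7) and (5.8). Start with a compactly supported pair, supported to the left of $x_0$. Let $\phi\ge0$ be a nonzero smooth function supported in $(0,1)$. For $i\ge1$, add the bump
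$$
\eta\, e^{-i!}\phi(x-x_0-2i)
$$
to $m_0$ if $i$ is odd, and to $n_0$ if $i$ is even. The result is admissible, and it tends to the original pair in $\mathcal X$ as $\eta\to0$. Put
$$
\xi_i=x_0+2i-1,\qquad t_i=(i+1)!\,\sqrt i,
$$
and let $i\to\infty$ through odd values, with $t=t_i$.

The diagram $\nu(2,1)$ has rows coloured $\ell,g,h,\ell$ and $h,\ell$. It can be filled using only bumps $i$ and $i+1$, so $\sigma_{21}(\xi_i)=e^{-o(t)}$.

If $P\in\mathcal C$ has $k\ge2$, the first column of $\nu(P)$ begins $\ell,h,g$. For $\xi\ge\xi_i$, this $g$-entry must lie in bump $i+2$ or later. Hence $\sigma_P(\xi)\le Ce^{-(i+2)!/2}\sigma_{11}(\xi)$, and these terms of (4.1) are negligible.

If $\xi\le ct$ with $c<c_1$, the term $P=(0,0)$ of $\Theta_{00}$ is also negligible compared with the term $P=(1,1)$. For $\xi_i\le\xi\le ct$, only $P=(1,1)$ and $P=(2,1)$ remain. With $r=\sigma_{21}(\xi)/\sigma_{11}(\xi)$ we then have, up to bounded factors,
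$$
\frac{\Theta_{00}}{\sigma_{11}}\asymp e^{2c_1t}(1+re^{t/\lambda_2}),\qquad
\frac{\Theta_{01}}{\sigma_{11}}\asymp e^{t/\lambda_1}(1+re^{t/\lambda_2}),
$$
$$
\frac{\Theta_{10}}{\sigma_{11}}\asymp e^{t/\mu_1}(1+re^{t/\lambda_1}),\qquad
\frac{\Theta_{11}}{\sigma_{11}}\asymp1+re^{t/\lambda_1}.
$$
Let $c\in\mathcal I$, and apply Theorem 4.1 with $\delta<\inf\mathcal I$. At $\xi_i$ we have $r=e^{-o(t)}$. So either $x(\xi_i,t)<\delta t$, or $x(\xi_i,t)=\frac12(\lambda_2^{-1}+\mu_1^{-1})t+o(t)$. In both cases, the label with $x=ct$ lies between $\xi_i$ and $ct$.

For this label, the first formula in (4.2) forces $re^{t/\lambda_2}\to0$ and $re^{t/\lambda_1}\to\infty$. Thus $P=(1,1)$ dominates $\Theta_{00}$ and $\Theta_{01}$, while $P=(2,1)$ dominates $\Theta_{10}$ and $\Theta_{11}$. As in (5.5), we get $uv\to1/(2\mu_1)$. Moreover,
$$
e^{-x}u\sim\frac{\Theta_{01}}{2\Theta_{00}}\asymp e^{-t/\mu_1}.
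$$
This proves (5.7). For even $i$, the same argument with $u$ and $v$ exchanged gives $uv\to1/(2\lambda_1)$ and $t^{-1}\log v\to c-1/\lambda_1$, which is (5.8).

The admissible pairs form a dense $G_\delta$ set $\mathcal A\subset\mathcal X$, and so do the strictly positive pairs. For $N\ge3$, let $\mathcal I_N$ be the closed interval obtained by removing the fraction $1/N$ from each end of $\mathcal I$. Let $\mathcal U_N\subset\mathcal A$ consist of the data for which the two relations (5.7) hold on $\mathcal I_N$ with error less than $1/N$ at some time $t>N$, and likewise (5.8) at some other such time.

The solution and the eigenvalues depend continuously on the data, so $\mathcal U_N$ is open in $\mathcal A$. It is dense by the construction above. Hence $\bigcap_N\mathcal U_N$ is residual.

Finally, the condition $\lambda_1\ne\mu_1$ is open in $\mathcal A$. To see that it is dense, add a small $m$-bump to the right of a compactly supported admissible pair. By (2.2), this leaves $A$ unchanged and adds a nonzero multiple of $\lambda\tilde B$ to $\tilde A$. Since $\tilde B(\mu_1)\ne0$, the old $\mu_1$ is no longer a zero. ∎

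## 6 Concluding remarks

We have reduced the large-time behaviour of the Geng–Xue flow, for all admissible data, to the four finite sums (4.1). The spectra fix the possible plateau levels, and the tail integrals $\sigma_P$ decide which of them are seen at a given time. Exponential tails lead to a permanent pattern, while generic tails do not. The mechanism needs two spectra, since with only one there is no pairing to be chosen.

We have not characterized all tails for which resolution holds. By Theorem 4.1, this is now a question about the integrals $\sigma_P$. Momenta that change sign are outside the reach of the method, which uses positivity throughout.

## Appendix A. Determinant identities

Here we prove Proposition 3.1. The time is fixed, and all measures and residues refer to that time. Write $\mathcal J_P=\mathcal ZT_P$ for the sum in (3.5).

### A.1 Plücker coordinates

Let $\mathcal O=\mathbf R[[1/\lambda]]$, and put $\mathbf w_{3a+i}=(-\lambda)^a\mathbf e_i$. Let $M$ be a $3\times3$ matrix of Laurent series in $1/\lambda$ with $\det M=1$. The lattice $M\mathcal O^3$ contains all series in the $\mathbf w_n$ with $n$ sufficiently negative, and modulo these it is finite-dimensional. Its Plücker coordinate $p_\nu$ is the maximal minor of a basis in the coordinates $\mathbf w_n$ with $n\in\{\nu_r+4-r\}$. These numbers are defined up to a common factor.

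Let $S(\lambda)$ be the transfer matrix of (2.2) from just to the right of the site $x$ to $+\infty$. It is a product of factors
$$
I-\lambda\ell_0\mathbf E_{13},\qquad I+g_0\mathbf E_{21},\qquad I+h_0\mathbf E_{32},
$$
where $\mathbf E_{ij}$ are matrix units and $\ell_0,g_0,h_0$ are the masses of the successive intervals and sites.

Such a factor adds its mass times $\mathbf w_{n+1}$ to $\mathbf w_n$, for $n\equiv0,1,2\pmod3$ respectively. It therefore replaces $p_\nu$ by $\sum(\text{mass})^{|\nu|-|\nu'|}p_{\nu'}$, where $\nu'$ runs over the diagrams obtained from $\nu$ by removing any set of corner boxes of that colour. For $\mathcal O^3$, only $p_\emptyset$ is nonzero. Hence
$$
p_\nu/p_\emptyset=\sigma_\nu(x)\qquad\text{for the lattice }S\mathcal O^3. \tag{A.1}
$$

### A.2 The Weyl matrix

Put
$$
\mathcal N=\begin{pmatrix}1&0&0\\ B/A&1&0\\ C/A&\tilde B(-\lambda)/\tilde A(-\lambda)&1\end{pmatrix}.
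$$
We claim that
$$
S\mathcal O^3=\mathcal N\operatorname{diag}(\lambda^d,1,\lambda^{-d})\,\mathcal O^3. \tag{A.2}
$$
This is a version of [9, Theorem 3.12] for all three columns at once.

If $f$ solves (2.2) and $\tilde f$ solves the twin problem at $-\lambda$, then $\tilde f_3f_1-\tilde f_2f_2+\tilde f_1f_3$ is constant. It vanishes for the two basic solutions. So the rows of $\mathcal N^{-1}$ are
$$
(1,0,0),\qquad(-B,A,0)/A,\qquad\big((\tilde C,-\tilde B,\tilde A)/\tilde A\big)(-\lambda).
$$

In a product of elementary factors, successive powers of $\lambda$ must be separated by a $g$-factor and an $h$-factor. Since $S$ has $d-1$ factors of type $g$, the entries of $S$ and $S^{-1}$ have degree at most $d$. The same then holds for the $2\times2$ minors of $S$.

Counting in the same way to the left, the basic solution just after the site has degree at most $K-d$. The twin basic solution there has degree at most $K-d-1$, since neither the first $m$-site nor the present one can contribute a power of $\lambda$. We can now estimate the rows of $\mathcal N^{-1}S$.

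- The first row is a row of $S$, so it is $O(\lambda^d)$.
- The second row consists of $2\times2$ minors of $S$ multiplied by components of the basic solution at the site, divided by $A$. It is $O(1)$.
- By the conserved pairing, the third row is $(\tilde f_3,-\tilde f_2,\tilde f_1)/\tilde A(-\lambda)$ evaluated at the site. It is $O(\lambda^{-d})$.

Thus $\mathcal N^{-1}S$ is $\operatorname{diag}(\lambda^d,1,\lambda^{-d})$ times a matrix over $\mathcal O$ with determinant $1$. This proves (A.2).

### A.3 Evaluation of the minors

Let $\alpha=\sum a_i\delta_{\lambda_i}$ and $\beta=\sum b_j\delta_{\mu_j}$, with moments $\alpha_r$, $\beta_s$ and bimoments
$$
I_{rs}=\iint\frac{X^rY^s}{X+Y}\,d\alpha(X)\,d\beta(Y).
$$
By (3.1), $\mathcal N=(I+b_\infty\mathbf E_{32})\mathcal N_0$, where $\mathcal N_0$ is lower unitriangular with $(2,1)$, $(3,2)$ and $(3,1)$ entries
$$
-\int\frac{d\alpha}{\lambda-X},\qquad\int\frac{d\beta}{\lambda+Y},\qquad-\iint\frac{d\alpha\,d\beta}{(\lambda-X)(X+Y)}.
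$$

*Proof of (a).* Let $P=(j,k)\in\mathcal C$ and $c=\min(0,k-j)$. By (A.2), $\pm p_{\nu(P)}$ is the following determinant. Its columns $(i,a)$ are the vectors $\mathcal N\lambda^a\mathbf e_i$, with $a\le d,\,0,\,-d$ for $i=1,2,3$. Its rows $(i,a)$, with $a\le e_i$, record the coefficient of $\lambda^a$ in component $i$.

Since $e_3\le e_2$, the factor $I+b_\infty\mathbf E_{32}$ acts by row operations and can be dropped. By unitriangularity, we can delete the rows and columns $(1,a)$ with $a\le j$, and $(3,a)$ with $a\le-d$. Next, use the columns $(2,a)$ with $a\le c$ to clear the rows with the same labels, and delete these rows and columns too. The third component of column $(1,a)$ becomes
$$
-\iint\Big(\frac{\lambda^a}{(\lambda-X)(X+Y)}-\frac{\lambda^{c+1}X^{a-c-1}}{(\lambda-X)(\lambda+Y)}\Big)d\alpha\,d\beta .
$$
The remaining columns are $(1,a)$ for $j<a\le d$, and $(2,l)$ for $c<l\le0$. The remaining rows are $(3,-b)$ for $k\le b<d$, and $(2,l)$ for $c<l\le k-j$. Expanding at infinity gives the entries
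$$
\begin{array}{c|cc}&\text{column }(1,a)&\text{column }(2,l)\\\hline
\text{row }(3,-b)&-(-1)^{b+c}I_{a-c-1,\,b+c}&(-1)^{b+l-1}\beta_{b+l-1}\\
\text{row }(2,l)&-\alpha_{a-l-1}&
\end{array}\tag{A.3}
$$
Rows and columns of type $(2,l)$ never occur together. All moments here have nonnegative order, because $P\in\mathcal C$.

We now use the Cauchy–Vandermonde identity [1]. For $p\ge q$ and variables $X_1,\dots,X_p,Y_1,\dots,Y_q$, it says that
$$
\det\Big[\frac1{X_i+Y_j}\ \Big|\ X_i^{\,l}\Big]_{0\le l<p-q}=\pm\frac{\prod_{i<i'}(X_i-X_{i'})\prod_{j<j'}(Y_j-Y_{j'})}{\prod_{i,j}(X_i+Y_j)}.
$$
Inverting all variables shows that using the columns $X_i^{-l}$, $1\le l\le p-q$, instead multiplies the right-hand side by $\pm(\prod Y_j/\prod X_i)^{p-q}$.

Expand (A.3) by the Cauchy–Binet formula in $\alpha$ and in $\beta$. If $k\ge j$, apply the second form of the identity. If $k<j$, apply the first form with $X$ and $Y$ exchanged. In both cases the determinant is $\pm\mathcal J_P$. As $\mathcal J_P>0$ and $\sigma_P\ge0$, (A.1) proves (a).

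*Proof of (b).* The first formula is the case $P=(1,1)$ of (a). For the other two, the definitions give
$$
e^xu=g(\mathbf R)-\frac{\sigma_{(2)}}{\sigma_{(1)}},\qquad e^xv=h(\mathbf R)-\frac{\sigma_{(1,1)}}{\sigma_{(1)}}, \tag{A.4}
$$
where the subscripts in parentheses are partitions.

The point $P=(0,1)$ has $\nu(P)=(2)$. Multiply the lattice by $I-g(\mathbf R)\mathbf E_{21}$, which changes $p_{(2)}$ into $p_{(2)}-g(\mathbf R)p_{(1)}$. In the elimination above, the only effect is to put $-g(\mathbf R)$ in row $(2,1)$ and column $(1,1)$. By (3.2), this number is $-\alpha_{-1}$. So (A.3) remains valid, and
$$
p_{(2)}-g(\mathbf R)p_{(1)}=\pm\mathcal J_{01}.
$$

The point $P=(1,0)$ has $\nu(P)=(1,1)$ and $c=-1$. Multiply the lattice by $I-h(\mathbf R)\mathbf E_{32}$. By (3.2), this replaces $\mathcal N$ by $(I-\beta_{-1}\mathbf E_{32})\mathcal N_0$, and only row $(3,0)$ needs new attention. Its entry in column $(2,0)$ is $-\beta_{-1}$. Its entry in column $(1,a)$ is
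$$
-I_{a-1,0}+\alpha_{a-1}\beta_{-1}=I_{a,-1}.
$$
Again (A.3) holds, and $p_{(1,1)}-h(\mathbf R)p_{(1)}=\pm\mathcal J_{10}$. Dividing by $p_{(1)}=\pm\mathcal J_{11}$ and using (A.4) proves (b).

*Proof of (c).* Carry out the same elimination with $c=0$ for the partitions $(1)$, $(4)$ and $(1,1,1,1)$. Up to sign, it gives the minors of $(I_{rs})_{0\le r,s<d}$ in which the omitted row and column are $(r,s)=(0,0)$, $(1,0)$ and $(0,1)$, respectively.

Since $\partial_tI_{rs}=I_{r-1,s}+I_{r,s-1}$, the time derivative of the first minor is the sum of the other two. Therefore
$$
\partial_t\log T_{11}\le\frac{\sigma_{(4)}+\sigma_{(1,1,1,1)}}{\sigma_{(1)}}\le H_x .
$$
The last inequality follows by bounding the contribution of the first box by $\ell(x)$. ∎

## Appendix B. Guide to notation

| Symbols | Meaning | Where |
|---|---|---|
| $\xi$, $x(\xi,t)$ | label and characteristic | (2.1) |
| $\ell,g,h$; $A,B,C$; $H$ | measures, entire functions, conserved integral | Section 2.2 |
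| $\lambda_i,\mu_i,a_i,b_i$ | spectral data | Section 2.2 |
| $\mathcal C$, $Q$, $\nu(P)$, $\sigma_P$ | cone, quadratic form, diagram, tail integral | Section 2.3 |
| $\pi_P$, $T_P$ | weights and tau functions | (3.4), (3.5) |
| $F$, $E_\varepsilon$, $\Theta_\varepsilon$ | exponents, coefficients, asymptotic sums | Section 4.1 |
| $P^+$, $\sigma_P^\uparrow$, $Z_P(R)$ | auxiliary quantities | Section 4.2 |
| $\kappa$, $\mathcal H_{jk}$, $\omega$, $G_\varepsilon$, $\varphi_\varepsilon$, $M_\varepsilon$ | the selection problem | Section 5.1 |
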